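\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{The norm principle for type $D_n$ groups over henselian fields}
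\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a henselian valued field of residue characteristic different from $2$, and let $(A,\sigma)$ be a central simple $K$-algebra of even degree with an orthogonal involution. We prove the norm principle for the extended Clifford group $\Omega(A,\sigma)$ whenever $A$ is split by some totally ramified extension of $K$, and also whenever $A$ is split by no unramified extension. Nothing is assumed about the residue field, the value group or the index of $A$. We deduce the norm principle for all reductive groups of classical type over $k((t_1))\cdots((t_r))$ when $k$ is a local field, and over $k((t))$ when $k$ is a number field or has cohomological dimension at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:G\to T$ be a homomorphism from a reductive group to a torus, both defined over a field $K$. A finite separable extension $L/K$ gives a norm map $\N_{L/K}:T(L)\to T(K)$, but there is in general no such map for $G$. The \textit{norm principle} for $f$ over $L/K$ is the assertion that nevertheless
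\[\N_{L/K}\big(f(G(L))\big)\subseteq f(G(K)).\]
One says that the norm principle holds for $G$ over $L/K$ if this is true for every $f$, and that it holds for $G$ if this is true for every $f$ and every $L/K$. The theorems of Scharlau on similarity factors and of Knebusch on spinor norms of quadratic forms are the two classical instances.

Gille and Merkurjev proved the norm principle for $R$-trivial elements (\cite{Gi97}, \cite{Me96}), and Barquero and Merkurjev proved it for all reductive groups without components of type $D_n$, $E_6$ or $E_7$ (\cite{BM02}). For groups of classical type, their reductions leave only the extended Clifford groups $\Omega(A,\sigma)$ of algebras with orthogonal involution. Here Bhaskhar showed that the obstruction is a scalar, defined up to spinor norms (\cite{Bh16}).

Bhaskhar, Chernousov and Merkurjev studied this obstruction for \textit{split} $A$ over a complete discretely valued field of residue characteristic not $2$. They proved the norm principle under the assumption that it holds over all finite extensions of the residue field (\cite{BCM19}, Theorem 5.1). Soofiani gave the analogous conditional statement for $A$ of index at most $2$ (\cite{So24}). Scavia then settled the split case over every field of characteristic not $2$ (\cite{Sc26}). His proof begins by choosing a self-adjoint similitude with a given multiplier, and such a similitude need not exist when $A$ is not split.

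In this paper we treat non-split algebras, of arbitrary index, over any henselian field $K$ whose residue field $k$ has characteristic not $2$. The main result (Theorem \ref{main}) is that \textit{the norm principle holds for $\Omega(A,\sigma)$ if $A$ is split by a totally ramified extension of $K$, or if $A$ is split by no unramified extension of $K$}. There is no hypothesis on the norm principle over $k$, and no restriction on the degree of $A$. For a discrete valuation, the theorem adds all ramified quaternion algebras to the split case. Over $k((t_1))\cdots((t_r))$ it covers, for instance, every orthogonal involution on every algebra Brauer equivalent to $(a_1,t_1)\otimes\cdots\otimes(a_r,t_r)$, and such an algebra can have index $2^r$.

For many residue fields the other algebras can be handled as well. We obtain the norm principle for \textit{all} $(A,\sigma)$ when $k$ is a local, finite or real closed field and the value group is arbitrary. We also obtain it when $K$ is complete discretely valued and $k$ is a number field or has cohomological $2$-dimension at most $2$ (Theorem \ref{examples}). The last case includes the completions of function fields of curves over number fields that motivated \cite{BCM19}. We do not settle the remaining algebras over an arbitrary residue field (see Section \ref{open}).

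The proof rests on an explicit formula: over $L=K(\sqrt d)$, the obstruction attached to a similitude $g$ is the reduced norm of the coefficient of $\sqrt d$ in $g$ (Proposition \ref{formula}). The idea of building a maximal $K$-torus from a similitude and its Galois conjugate comes from \cite{Sc26}, and the reduction to quadratic extensions comes from \cite{BCM19}. To evaluate the formula, we use the gauges of Tignol and Wadsworth (\cite{TW10}, \cite{TW11}) to replace $g$ by its leading term.

\subsection*{Notations}
Throughout, $K$ is henselian for a non-trivial valuation $v$, with valuation ring $\cO_K$, value group $\Gamma$ and residue field $k$, and $\charac k\neq 2$. We also write $v$ for its extension to finite-dimensional division algebras over $K$. Units with residue $1$ are squares, so $K^{*2}$ is open in $K^*$.

Let $(A,\sigma)$ be a central simple $K$-algebra of degree $2n\geq 4$ with orthogonal involution. A similitude $g$ with multiplier $\lambda=\sigma(g)g$ is \textit{proper} if $\Nrd(g)=\lambda^n$. Equivalently, $\sqrt\lambda$ and $-\sqrt\lambda$ occur with even multiplicities as roots of its reduced characteristic polynomial. We write $\GO^+$, $\Oo^+$, $\PGO^+$ and $\Spin$ for the usual groups attached to $(A,\sigma)$, and $\mu$ for the center of $\Spin$. By (\cite{KMRT98}, Theorem 13.38), the multiplier of a proper similitude is a norm from the discriminant extension, and every isometry is proper if $A$ is not split.

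\section{Reductions}

\subsection{The cohomological formulation}
The sequence $1\to\mu_2\to\mu\to\mu_2\to 1$ gives an exact sequence
\[L^*/L^{*2}\xrightarrow{\ i\ }\HH^1(L,\mu)\xrightarrow{\ j\ }L^*/L^{*2}\]
for every field $L\supseteq K$. Let $S:\GO^+(L)\to\HH^1(L,\mu)$ be the surjection onto $\PGO^+(L)$ followed by the connecting map. Then $j(S(g))$ is the multiplier of $g$, and for a proper isometry $g$ the class $S(g)$ is the image under $i$ of its spinor norm. Set
\[\cN(L)=S(\GO^+(L))=\ker\big(\HH^1(L,\mu)\to\HH^1(L,\Spin)\big).\]
The norm principle holds for $\Omega(A,\sigma)$ over $L/K$ if and only if $\N_{L/K}(\cN(L))\subseteq\cN(K)$ (\cite{BCM19}, Lemma 2.1).

Let $\Sn(L)\subseteq L^*$ be the group of spinor norms, squares included. Since $\Sn(L)/L^{*2}$ is the kernel of $\HH^1(L,\mu_2)\to\HH^1(L,\Spin)$, we have
\begin{equation}\label{iSn}
i(a)\in\cN(L)\iff a\in\Sn(L).
\end{equation}
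The variety $\Oo^+$ is rational by the Cayley transform, so (\cite{Gi97}, Th\'eor\`eme A) gives Knebusch's principle
\begin{equation}\label{kneb}
\N_{L/K}(\Sn(L))\subseteq\Sn(K).
\end{equation}
Call $g\in\GO^+(L)$ \textit{good} if $\N_{L/K}(S(g))\in\cN(K)$. By \eqref{kneb}, whether $g$ is good depends only on the square class of its multiplier.

\subsection{Reduction to towers of quadratic extensions}
Let $L/K$ be finite and separable, and let $M$ be the fixed field of a Sylow $2$-subgroup in the Galois closure of $L/K$. Then $[M:K]$ is odd and $L\otimes_KM=\prod L_l$, where each $L_l$ lies in a Galois extension of $M$ of $2$-power degree. The next lemma is the argument of (\cite{BCM19}, Theorem 2.7).

\begin{lemma}\label{odd}
If the norm principle holds for $\Omega(A,\sigma)_M$ over each $L_l/M$, then it holds for $\Omega(A,\sigma)$ over $L/K$.
\end{lemma}

\begin{proof}
Let $u\in\N_{L/K}(\cN(L))$. By assumption $u_M\in\cN(M)$, so $j(u)$ is the multiplier of a proper similitude over $M$. Hermitian forms which become isometric over an extension of odd degree are isometric (\cite{BL90}), so $j(u)$ is the multiplier of a similitude $m$ over $K$. If $A$ is split, we can make $m$ proper by a reflection. If not, $m$ is proper because all isometries over $M$ are proper. Thus $u=S(m)\,i(a)$ with $a\in K^*$. Now $a\in\Sn(M)$ by \eqref{iSn}, and $a^{[M:K]}\in\Sn(K)$ by \eqref{kneb}. Hence $a\in\Sn(K)$ and $u\in\cN(K)$.
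\end{proof}

\subsection{Spinor norms}\label{spinor}
Let $E\subset A$ be a $\sigma$-stable \'etale subalgebra of dimension $2n$ whose subalgebra $E_0$ of symmetric elements has dimension $n$. There is a homomorphism $\psi$ from $\R_{E/K}\mathbb G_m$ to the Clifford group of $(A,\sigma)$ such that
\begin{equation}\label{psi}
\psi(x)\ \text{lifts}\ x\,\sigma(x)^{-1}\in\Oo^+\quad\text{and has spinor norm}\ \N_{E/K}(x).
\end{equation}
Indeed, over a separable closure $K_s$ the quadratic space is an orthogonal sum of $n$ planes, and $E$ is the product of their even Clifford algebras. Let $\psi(x)$ be the product of the components of $x$ in the Clifford algebra. Since a torus is connected, \eqref{psi} determines $\psi$ uniquely, so $\psi$ is defined over $K$.

Take $E=K[s]$ with $s$ a generic skew element. Then the Cayley transform $(1+s)(1-s)^{-1}$ has spinor norm $\Nrd(1+s)$. These transforms generate $\Oo^+(K)$, and $K^{*2}$ is open. We recover a classical description:

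\textit{$\Sn(K)$ is generated by $K^{*2}$ and the elements $\Nrd(1+s)$ with $s$ skew. It contains $\Nrd(c+s)$ whenever $c\in K$, $s$ is skew and $c+s$ is invertible.}

In degree $2$ we take this as the definition of $\Sn(K)$. If $\sigma$ is adjoint to a hermitian form $h$, we also write $\Sn(h)$. We shall use three consequences.
\begin{enumerate}
\item[(S1)] If $h_1$ is an orthogonal summand of $h$ of even degree, then $\Sn(h_1)\subseteq\Sn(h)$.
\item[(S2)] If $F\subset A$ is a $\sigma$-stable subfield on which $\sigma$ is not the identity, then $\Nrd(F^*)\subseteq\Sn(K)$.
\item[(S3)] If $\sigma$ is isotropic, then $\Nrd(A^*)\subseteq\Sn(K)$.
\end{enumerate}
For (S1), extend $s$ by zero. For (S2), an element of $F^*$ is either skew or of the form $z_0(1+s)$ with $z_0\in F$ symmetric and $s$ skew, and $\Nrd(z_0)$ is a square. For (S3), let $D$ be the division algebra underlying $A$. A hyperbolic plane carries the skew elements $s=\diag(X,-X^\sharp)$ with $X\in D$, and for these $\Nrd(1+s)\equiv\Nrd\big((1+X)(1-X)^{-1}\big)$ modulo squares.

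\section{A formula for the obstruction}

Let $L=K(\sqrt d)$ be a quadratic field extension, and denote its conjugation by a bar. For $g\in\GO^+(L)$ with multiplier $\lambda$, set
\[b=b(g)=\frac{g-\bar g}{2\sqrt d}\in A,\qquad \gamma=g^{-1}\bar g,\qquad \rho=\bar\lambda/\lambda.\]
Then $\gamma$ is a proper similitude with multiplier $\rho$. For all but finitely many $c\in K$ the element $b((c+\sqrt d)g)$ is invertible, so we may always arrange that $b$ is invertible. In that case, set $z=b^{-1}g$ and $y=\sigma(b)b$. Then $z-\sqrt d\in A$, and since $b=g(1-\gamma)/2\sqrt d$, we have
\begin{equation}\label{zy}
z=2\sqrt d\,(1-\gamma)^{-1},\qquad y=\frac{\lambda}{4d}(1-\gamma)(1-\rho\gamma^{-1}),\qquad \sigma(z)\,y\,z=\lambda.
\end{equation}

\begin{proposition}\label{formula}
If $b$ is invertible, then $\N_{L/K}(S(g))\cdot i(\Nrd b)\in\cN(K)$. In particular, $g$ is good if and only if $\Nrd(b)\in\Sn(K)$.
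\end{proposition}

\begin{proof}
We may assume that $\gamma$ has $2n$ distinct eigenvalues. Indeed, replace $g$ by $gg_1$ with $g_1\in\R_{L/K}\Oo^+$. Over $K_s$, the element $\gamma$ then runs through all proper similitudes with multiplier $\rho$, so the condition on $g_1$ is open and non-empty. By rationality it is met by some $g_1\in\Oo^+(L)$ arbitrarily close to $1$. This changes $\Nrd(b)$ by a square, and $\N_{L/K}(S(g))$ by an element of $\cN(K)$.

Let $E=K[z-\sqrt d]$. By \eqref{zy}, $E_L=L[\gamma]$, so $E$ is \'etale of dimension $2n$ and $\sigma$-stable. As $\gamma$ is proper, $\pm\sqrt\rho$ are not among its eigenvalues. Thus $E$ is as in Section \ref{spinor}. Let $T_1\subset\Oo^+$ be the maximal torus $\{x\in E\mid\sigma(x)x=1\}$, and let $T\subset\Spin$ be its preimage.

Choose $\tilde g\in\Spin(K_s)$ lifting $g/\sqrt\lambda$, and consider the cocycle $\xi_\tau=\tilde g^{-1}\tau(\tilde g)$ of $\Gal(K_s/K)$. Put $x=z/\sqrt\lambda\in E\otimes K_s$. Since $g/\sqrt\lambda=bx$ with $b\in A$, the image of $\xi_\tau$ in $\Oo^+$ is $x^{-1}\tau(x)$, which lies in $T_1$. Hence $\xi$ has values in $T$. Its restriction to $\Gal(K_s/L)$ has values in $\mu$ and represents $S(g)$. Therefore the image of $\N_{L/K}(S(g))$ in $\HH^1(K,T)$ is the class of $\xi^2$.

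The composite $T\to T_1\xrightarrow{\psi}\Spin$ and the squaring map of $T$ lift the same homomorphism to $\Oo^+$, so they are equal. Thus $\xi_\tau^2=\psi(x)^{-1}\tau(\psi(x))$. Because $g$ is proper, the spinor norm of $\psi(x)$ is $\Nrd(z)/\lambda^n=\Nrd(b)^{-1}$. So $\sqrt{\Nrd b}\;\psi(x)$ lies in $T(K_s)$, and $\xi^2$ is cohomologous in $T$ to $\tau\mapsto\sqrt{\Nrd b}/\tau(\sqrt{\Nrd b})$. It follows that $\N_{L/K}(S(g))\cdot i(\Nrd b)$ dies in $\HH^1(K,T)$, and hence in $\HH^1(K,\Spin)$.
\end{proof}

The split case is due to Scavia (\cite{Sc26}, Theorem 1.1). We include the short deduction from the formula, as the same argument is used later.

\begin{corollary}[Scavia]\label{split}
If $A$ is split, the norm principle holds for $\Omega(A,\sigma)$ over $L/K$.
\end{corollary}

\begin{proof}
Let $\sigma$ be adjoint to a quadratic form $q$, and keep the notation of the last proof. By \eqref{zy}, $y\in E_0$ and $\Nrd(b)=\lambda^n/\Nrd(z)=\N_{E_0/K}(y)$. Over $E_0$, the operator $y$ acts by the scalar $y$ on a non-degenerate plane. For an anisotropic vector $p$ in this plane, $y=q(bp)/q(p)$. So $y$ is a spinor norm over $E_0$, and \eqref{kneb} applies.
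\end{proof}

\begin{lemma}\label{aniso}
Let $D\neq K$ be a central division algebra. Suppose the norm principle holds over $L/K$ for every orthogonal involution on a matrix algebra over $D$ that is anisotropic over $L$. Then it holds over $L/K$ for every orthogonal involution on a matrix algebra over $D$.
\end{lemma}

\begin{proof}
Let $\sigma$ be adjoint to $(V,h)$, and let $\lambda\neq1$ be the multiplier of some $g\in\GO^+(L)$. By (S3) and Proposition \ref{formula}, we may assume $h$ is anisotropic. Let $W$ be a maximal totally isotropic $D_L$-submodule of $V_L$. Then $W\cap\overline W$ is defined over $K$, so it is zero. Thus $W\oplus\overline W=(V_0)_L$ for a subspace $V_0\subseteq V$, and $h=h_0\perp h_1$ with $h_1$ anisotropic over $L$.

The operator $J$ equal to $\sqrt d$ on $W$ and to $-\sqrt d$ on $\overline W$ is skew and defined over $K$. The operator $g_0\in L[J]$ equal to $\lambda$ on $W$ and to $1$ on $\overline W$ is a proper similitude of $(h_0)_L$ with multiplier $\lambda$. By Witt cancellation, $(h_1)_L$ also has a similitude $g_1$ with multiplier $\lambda$. We can take $g_1$ proper: use a reflection if $D_L$ is split, and otherwise note that the isometry $g^{-1}(g_0\oplus g_1)$ is proper.

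It suffices to show that $g_0\oplus g_1$ is good. After scaling by an element of $L^*$, both $b(g_0)$ and $b(g_1)$ are invertible. We have $b(g_0)\in K+KJ$, so $\Nrd b(g_0)\in\Sn(h_0)$. If $h_1$ has degree at least $4$, then $\Nrd b(g_1)\in\Sn(h_1)$ by hypothesis and Proposition \ref{formula}. If it has degree $2$, the same holds because $b(g_1)$ is a scalar plus a skew element. Now apply (S1) and Proposition \ref{formula}.
\end{proof}

\section{Over henselian fields}

We now state the main result.

\begin{theorem}\label{main}
Let $K$ be a henselian valued field with residue field $k$, where $\charac k\neq2$. Let $(A,\sigma)$ be a central simple $K$-algebra of even degree with an orthogonal involution. Assume that one of the following holds:
\begin{enumerate}
\item $A$ is split by some totally ramified extension of $K$;
\item $A$ is split by no unramified extension of $K$.
\end{enumerate}
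Then the norm principle holds for $\Omega(A,\sigma)$.
\end{theorem}

\subsection{Lemmata}
Choose elements $t_l\in K^*$ whose values form a basis of $\Gamma/2\Gamma$. Then $\HH^*(K,\mathbb Z/2)$ is a free $\HH^*(k,\mathbb Z/2)$-module on the products of distinct classes $(t_l)$ (\cite{Wa83}). In particular
\begin{equation}\label{brauer}
[A]=\alpha_0+\sum_l(a_l)(t_l)+\sum_{l<m}\epsilon_{lm}(t_l)(t_m),
\end{equation}
with $\alpha_0\in\HH^2(k,\mathbb Z/2)$, units $a_l$, and $\epsilon_{lm}\in\mathbb Z/2$. Condition (2) says that some $\epsilon_{lm}$ is non-zero.

Suppose a totally ramified extension $M$ splits $A$. Choose the basis so that $t_1,\ldots,t_s$ are squares in $M$ and the other $t_l$ stay independent in $\Gamma_M/2\Gamma_M$. Then every term of \eqref{brauer} involves one of $t_1,\ldots,t_s$. So condition (1) says that, for a suitable basis, $A$ is split by $K(\sqrt{t_1},\ldots,\sqrt{t_s})$. It follows that both conditions are preserved by unramified extensions and by extensions of odd degree.

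\begin{lemma}\label{algebras}
\textup{(a)} If some reduced norm of $A$ has value outside $2\Gamma$, then $A$ is Brauer equivalent to $(a,t)$ for some $a,t\in K^*$ with $v(t)\notin2\Gamma$. In particular, $A$ satisfies \textup{(1)}.

\textup{(b)} Suppose $A$ satisfies \textup{(1)} or \textup{(2)}. Then $A$ is split, or $\Nrd(A^*)\subseteq K^{*2}$, or $A$ is Brauer equivalent to $D=(a_1,t_1)\otimes\cdots\otimes(a_s,t_s)$, where one of the following holds:
\begin{enumerate}
\item[(i)] $s\geq1$, the $a_l$ are units independent in $k^*/k^{*2}$, and the $v(t_l)$ are independent in $\Gamma/2\Gamma$;
\item[(ii)] $s=1$, and $v(a_1),v(t_1)$ are independent in $\Gamma/2\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every reduced norm $c$ satisfies $(c)\cup[A]=0$. In (a), choose the basis with $t_1=-c$, and write $[A]=\alpha+(a)(t_1)$ with $\alpha$ and $a$ not involving $t_1$. Then $(-t_1)\cup\alpha=0$, which forces $\alpha=0$.

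For (b), suppose first that some $\epsilon_{lm}$ is non-zero. If (a) applies, we are in case (ii). Otherwise every reduced norm is, up to a square, a unit $c$. The coefficient of $(t_l)(t_m)$ in $(c)\cup[A]$ is $(c)$, so $c$ is a square. If all $\epsilon_{lm}$ vanish, then (1) holds and $\alpha_0=0$ for a suitable basis. After a further change of basis, $A$ is split or we are in case (i).
\end{proof}

Let $D$ be as in (i) or (ii). It has generators $x_l,\pi_l$ with $x_l^2=a_l$ and $\pi_l^2=t_l$. Set $K'=K(x_1,\ldots,x_s)$, $\cG=\Gal(K'/K)$ and $\N=\N_{K'/K}$. For $\eta\in\cG$, let $\pi_\eta$ be the product of those $\pi_l$ for which $\eta(x_l)=-x_l$, and let $t_\eta=\pi_\eta^2\in K^*$. Then
\[D=\bigoplus_{\eta\in\cG}K'\pi_\eta,\qquad \pi_\eta c=\eta(c)\pi_\eta\quad(c\in K').\]
The values on different summands are distinct, so $D$ is a division algebra. Every element of $D^*$ has the form $c\pi_\eta(1+m)$ with $v(m)>0$. Hence, modulo squares, $\Nrd(D^*)$ is generated by $\N(K'^*)$ and the elements $\Nrd(\pi_\eta)=(-t_\eta)^{2^{s-1}}$ for $\eta\ne1$.

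\begin{lemma}\label{normal}
Let $A=\M_r(D)$ with $D$ as above, and suppose $\Nrd(A^*)\not\subseteq\Sn(K)$. Then, for a suitable choice of generators of $D$, we may write $\sigma(X)=C^{-1}X^{\sharp t}C$. Here $C=\diag(c_1,\ldots,c_r)$, $\sharp$ is an involution of $D$ fixing each $\pi_l$, and one of the following holds.
\begin{enumerate}
\item[(U)] $s=1$, $x_1^\sharp=-x_1$ and all $c_l\in K^*$. In this case $\N(K'^*)\subseteq\Sn(K)$.
\item[(O)] $D$ is as in \textup{(i)}, $\sharp$ is the identity on $K'$ and all $c_l\in K'^*$. In this case $\kappa\N(c)\in\Sn(K)$ for each non-zero value $c$ of the quadratic form $q=\langle c_1,\ldots,c_r\rangle$ over $K'$, where $\kappa=a_1t_1$ if $s=1$, and $\kappa=1$ if $s\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $*$ be the orthogonal involution of $D$ fixing all $x_l$ and $\pi_l$. Then $\sigma$ is adjoint to a diagonal $*$-hermitian form $h$. Each entry can be written $\theta(1+m)$ with $v(m)>0$, where $\theta$ is its leading term. The element $1+m$ is symmetric for $\mathrm{Int}(\theta^{-1})\circ*$ and is a square in $K(m)$. So we may replace each entry by its leading term $\theta$.

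Suppose $D$ is as in (i), so that each entry has the form $c\pi_\eta$. If $\eta\neq1$, the involution of $\langle c\pi_\eta\rangle$ acts on $K'$ as $\eta$, and $\N(K'^*)\subseteq\Sn(K)$ by (S1) and (S2). If $h$ represents $c\in K'^*$, then $c^{-1}x_1\pi_1$ is skew for $\langle c\rangle$, and $\kappa\N(c)\in\Sn(K)$. For $s\geq2$, the group $\N(K'^*)$ generates all reduced norms modulo squares, so all entries lie in $K'$ and we have (O). For $s=1$, the two kinds of entries together would give all reduced norms. So either we have (O), or all entries lie in $K^*\pi_1$ and scaling by $\pi_1^{-1}$ gives (U).

Suppose $D$ is as in (ii). Each entry lies in $K^*$, $K^*x_1$ or $K^*\pi_1$, and the corresponding skew element is $x_1\pi_1$, $\pi_1$ or $x_1$. The reduced norms of any two of these generate $\Nrd(D^*)$ modulo squares. So only one kind of entry occurs. Taking its skew element as the generator $x_1$ and scaling gives (U).
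\end{proof}

The last lemma concerns any division algebra $D$ with an involution $\sharp$ of the first kind. Let $A=\M_r(D)$ and $\sigma(X)=C^{-1}X^{\sharp t}C$, where $C=\diag(c_1,\ldots,c_r)$. Let $L=K(\sqrt d)$, where $d$ is a unit or $v(d)\notin2\Gamma$. For $X,Y\in A$, define
\begin{align*}
w(X)&=\min_{l,m}\big(v(X_{lm})+\tfrac12v(c_l)-\tfrac12v(c_m)\big),\\
w(X+Y\sqrt d)&=\min\big(w(X),\ w(Y)+\tfrac12v(d)\big).
\end{align*}
This is a $\sigma$-invariant gauge on $A_L$ (\cite{TW10}, \S1). In particular $w(XY)\geq w(X)+w(Y)$, and the eigenvalues of an element $m$ with $w(m)>0$ have positive value. We use the following theorem of Tignol and Wadsworth (\cite{TW11}, Theorem 2.2). Over a henselian field of residue characteristic not $2$, a gauge on a tame algebra that is invariant under an \textit{anisotropic} involution $\sigma$ satisfies $w(\sigma(X)X)=2w(X)$ for all $X$. Our algebras have $2$-power index, so they are tame.

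\begin{lemma}\label{homog}
Assume that $\sigma_L$ is anisotropic. Let $A_L=\bigoplus_\omega B_\omega$ be a grading of the $K$-algebra $A_L$ by an elementary abelian $2$-group. Suppose that each $B_\omega$ is $\sigma$-stable, that $\sqrt d$ is homogeneous, and that the sets $w(B_\omega\setminus\{0\})$ are pairwise disjoint. Then every $g\in\GO^+(L)$ has, up to a square, the same multiplier as a homogeneous element of $\GO^+(L)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the multiplier of $g$. By the theorem just quoted, $w(g)=\frac12v(\lambda)$, and so $w(g^{-1})=w(\sigma(g)/\lambda)=-w(g)$. Let $g_\omega$ be the homogeneous component of $g$ of least value. Then $g_\omega=g(1+m)$ with $w(m)>0$, and
\[\sigma(g_\omega)g_\omega=\lambda(1+m_1)\in B_0,\qquad w(m_1)>0.\]
In particular $v(\lambda)\in w(B_0)$. If $\sqrt d\notin B_0$, this shows that the leading term of $\lambda$ lies in $K$, and after scaling $g$ we have $\lambda\in K^*$. So in all cases we may assume $\lambda^{\pm1}\in B_0$. Then $m_1$ is a symmetric element of $B_0$.

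By Hensel's lemma in the finite local $\cO_K$-algebra $\cO_K[m_1]$, we have $1+m_1=p^2$ for some $p\in\cO_K[m_1]$ with residue $1$. Then $g_1=g_\omega p^{-1}\in B_\omega$ is a similitude with multiplier $\lambda$. The quotient $\Nrd(g_1)/\Nrd(g)$ is $\pm1$ and has residue $1$, so $g_1$ is proper.
\end{proof}

\subsection{Quadratic extensions}

\begin{proposition}\label{quadratic}
If $A$ satisfies \textup{(1)} or \textup{(2)}, the norm principle holds for $\Omega(A,\sigma)$ over every quadratic extension $L=K(\sqrt d)$.
\end{proposition}

By Lemma \ref{algebras}, Corollary \ref{split} and Proposition \ref{formula}, we may assume $A=\M_r(D)$ with $D$ as in (i) or (ii), so that $n=2^{s-1}r$. By Lemma \ref{aniso}, we may assume that $\sigma_L$ is anisotropic. By Proposition \ref{formula} again, we may assume that $\sigma$ is of type (U) or (O) in Lemma \ref{normal}. Let $A'=\M_r(K')$, and regard elements of $D$ as scalar matrices. Then $A=\bigoplus A'\pi_\eta$, and each summand is $\sigma$-stable.

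Choose a subgroup $\Gamma_1$ with $2\Gamma\subseteq\Gamma_1\subseteq\Gamma$ such that $\Gamma_1$ contains the $v(a_l)$ and $v(t_1),\ldots,v(t_s)$ is a basis of $\Gamma/\Gamma_1$. Replacing each $c_l$ by $\pi_\eta^\sharp c_l\pi_\eta=t_\eta\eta(c_l)$ for a suitable $\eta$, we may assume all $v(c_l)\in\Gamma_1$. Then, for $\epsilon\in\{0,1\}$,
\[2w\big(A'\pi_\eta\sqrt d^{\,\epsilon}\setminus\{0\}\big)\subseteq v(t_\eta d^\epsilon)+\Gamma_1.\]
Give $A'\pi_\eta\sqrt d^{\,\epsilon}$ the degree $v(t_\eta d^\epsilon)\in\Gamma/\Gamma_1$. This grading satisfies the hypotheses of Lemma \ref{homog}. So it suffices to show that a \textit{homogeneous} $g\in\GO^+(L)$ is good. Let $\lambda$ be its multiplier.

\subsection*{Case I: $v(d)\in\Gamma_1$}
Here $B_0=A'\otimes_KL$. So $g=\pi g'$, where $\pi=\pi_\eta$ for some $\eta\in\cG$ and $g'\in A'\otimes_KL$. Put $t=t_\eta$. Scaling $g$ by an element of $L^*$, we may assume that $\lambda\notin K$ and that $b=b(g)$ is invertible. We have $b=\pi b'$ with $b'\in A'$, and
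\begin{equation}\label{nrdb}
\Nrd(b)=\Nrd(\pi)\N(\det b'),\qquad
\Nrd(\pi)=\begin{cases}1&\text{if }\eta=1,\\(-t)^n&\text{if }\eta\neq1.\end{cases}
\end{equation}
We must show that $\Nrd(b)\in\Sn(K)$.

\textbf{Subcase Ia}: Type (U). The involution $\sigma$ is unitary on $A'$, and $\sigma(\pi)\pi=t$. So $g'$ is a similitude with multiplier $\lambda/t$, and $\Nrd(g')=\det(g')\det(\sigma(g'))=(\lambda/t)^n$. As $g$ is proper, $\Nrd(\pi)=t^n$. Hence $\eta=1$ or $n$ is even. In both cases \eqref{nrdb} gives $\Nrd(b)\in\N(K'^*)K^{*2}\subseteq\Sn(K)$.

\textbf{Subcase Ib}: Type (O). Now $\sigma$ restricts on $A'$ to the adjoint involution of $q$. The elements $y$, $z$, $\gamma$ of \eqref{zy} lie in $A'\otimes_KL$, and $\gamma$ is a similitude of $q$ with multiplier $\rho\neq1$.

We may multiply $g$ on the right by any element of $\Oo^+(q)(K'\otimes_KL)$. Geometrically, this moves $\gamma$ through a whole coset of $\Oo^+(q)$. Every such coset contains elements with $r$ distinct eigenvalues, all different from $1$. By rationality, we may assume that $\gamma$ is such an element. Then $E=K'[z-\sqrt d]$ is a $\sigma$-stable \'etale $K'$-algebra of dimension $r$ which contains $y$.

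Write $E=E_1\times E_2$, where $E_2$ corresponds to those eigenvalues of $\gamma$ that equal $\pm\sqrt\rho$. Then $\sigma$ is the identity on $E_2$, and $E_1$ is quadratic over its subalgebra $F$ of symmetric elements. Put $e=\dim_{K'}E_2\leq2$ and $f=\dim_{K'}F$, so that $r=2f+e$. Write $y=(y_1,y_2)$ with $y_1\in F$, and set
\[Y=\N_{F/K'}(y_1),\qquad\varepsilon=\N_{E_2/K'}(y_2),\qquad\Delta=\det C.\]
Lemma \ref{normal} gives $\kappa^r\N(\Delta)\in\Sn(K)$.

\textit{The contribution of $E_1$.} Since $\pi C\pi=t\,\eta(C)$, we have
\begin{equation}\label{Cy}
Cy=t\;(b')^{\mathrm t}\,\eta(C)\,b'.
\end{equation}
Let ${}^\eta q$ be the form with matrix $\eta(C)$. Over $F$, the operator $y$ acts by the scalar $y_1$ on a non-degenerate plane. For an anisotropic vector $p$ in this plane, \eqref{Cy} gives $y_1=t\cdot{}^\eta q(b'p)/q(p)$. By Knebusch's theorem (\cite{La05}, VII.5.1), the norm of a non-zero value of a quadratic form over an extension of degree $f$ is a product of $f$ values of that form. So, up to squares, $Y$ is the product of $t^f$, of $f$ values of $q$, and of $f$ values of ${}^\eta q$. The values of ${}^\eta q$ are conjugates of values of $q$. Hence Lemma \ref{normal} gives $\N(Y)\in\Sn(K)$.

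\textit{The contribution of $E_2$.} Let $\nu=\lambda\bar\lambda$. By \eqref{zy}, where $\gamma$ takes the value $\pm\sqrt\nu/\lambda$, the element $y$ takes the value
\[\varepsilon_\pm=(\lambda+\bar\lambda\mp2\sqrt\nu)/4d,\]
and $z^2$ takes the value $\lambda/\varepsilon_\pm$. Note that $\varepsilon_+$ and $\varepsilon_-$ are the two roots of a quadratic polynomial over $K$. Let $m_\pm$ be the multiplicities of $\pm\sqrt\nu/\lambda$ in the reduced characteristic polynomial of $\gamma\in A_L$. They are even because $\gamma$ is proper, and $m_++m_-=2^se$. On $E_1$ we have $\sigma(z)z=\lambda/y_1$. Therefore
\[\Nrd(b)=\frac{\lambda^n}{\Nrd(z)}=\N(Y)\,\omega,\qquad\text{where }\ \omega=\varepsilon_+^{m_+/2}\varepsilon_-^{m_-/2}.\]
It remains to show that $\omega\in\Sn(K)$.

If $\varepsilon\in K$, then $\omega=\varepsilon^{2^{s-1}}$. If $\varepsilon\notin K$, then $e=1$ and $m_\pm=2^{s-1}$, so $s\geq2$ and $\omega=(\varepsilon_+\varepsilon_-)^{2^{s-2}}$. Thus $\omega$ is a square unless $s=1$, or $s=2$ and $\varepsilon\notin K$. To treat these two cases, put $\beta=t^f\det(b')/Y\in K'$. Taking determinants in \eqref{Cy}, and comparing $\Nrd(b)=\N(Y)\omega$ with \eqref{nrdb}, we get
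\begin{equation}\label{beta}
\beta^2=\varepsilon\,t^{-e}\Delta/\eta(\Delta),\qquad\omega=\pm\,t^{2^{s-1}e}\,\N(\beta).
\end{equation}
The sign is $-$ exactly when $\eta\neq1$ and $n$ is odd. Put $\beta_1=\beta\,\eta(\Delta)$.

Suppose $s=1$, so that $\omega=\varepsilon$ and $n=r\equiv e \pmod 2$. If $\eta=1$, then \eqref{beta} reads $\beta^2=\omega=\N(\beta)$. So $\beta\in K$ and $\omega$ is a square. If $\eta\neq1$, then
\[\beta_1^2=\omega t^{-e}\N(\Delta)=(-1)^r\N(\beta_1).\]
So $\eta(\beta_1)=(-1)^r\beta_1$, and $\beta_1^2\in a_1^rK^{*2}$. Hence $\omega\in\kappa^r\N(\Delta)K^{*2}\subseteq\Sn(K)$.

Suppose $s=2$ and $\varepsilon\notin K$, so that $\omega=\varepsilon_+\varepsilon_-=t^2\N(\beta)$. An element of $K'^*$ whose square lies in a quadratic subfield is either in that subfield, or is the product of an element of that subfield with a square root of an element of $K$. In both cases its norm to $K$ is a square. If $\eta=1$, this applies to $\beta$, and $\omega$ is a square. If $\eta\neq1$ fixes $\varepsilon$, it applies to $\beta_1$, and $\omega\in\N(\Delta)K^{*2}\subseteq\Sn(K)$. Finally, if $\eta$ interchanges $\varepsilon_+$ and $\varepsilon_-$, then $\beta_2=t\beta\eta(\beta)$ lies in the fixed field $K'^\eta$ and satisfies $\beta_2^2=\omega=\N_{K'^\eta/K}(\beta_2)$. So $\beta_2\in K$ and $\omega$ is a square. This completes Case I.

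\subsection*{Case II: $v(d)\notin\Gamma_1$}
Here $v(d)\equiv v(t_\zeta)$ modulo $\Gamma_1$ for some $\zeta\neq1$. So $B_0=A'\oplus A'\pi_\zeta\sqrt d$, and $g\in B_0\pi_\eta$ for some $\eta$. Choose a generator $I=x_l$ with $\zeta(I)=-I$. Then $\bar X=IXI^{-1}$ for all $X\in B_0$, and hence $\bar g=\pm IgI^{-1}$. Multiplying $g$ by $\sqrt d$ if necessary, we may assume that $g$ belongs to
\[A^I=\{X\in A_L\mid\bar X=IXI^{-1}\}.\]
Since $I^2\in K^*$ and $\sigma(I)=\pm I$, this is a $\sigma$-stable central simple $K$-algebra with $A^I\otimes_KL=A_L$.

Let $\mu^I$ be the center of $\Spin(A^I,\sigma)$. It is the twist of $\mu$ over $L/K$ by the automorphism $\phi$ of $\mu$ induced by the similitude $I$. This automorphism is trivial if $I$ is proper, and is inversion if $I$ is improper and $n$ is odd. As $g$ is a proper similitude of $(A^I,\sigma)$ over $K$, the class $S(g)$ is the restriction of a class $u_0\in\HH^1(K,\mu^I)$. So $\N_{L/K}(S(g))$ is the image of $u_0$ under the composite
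\[\mu^I\to\R_{L/K}(\mu)\to\mu,\qquad x\mapsto x\,\phi(x).\]

We have $\Nrd(I)=(-a_l)^n$. The multiplier of $I$ is $-a_l$ in type (U) and $a_l$ in type (O). If $n$ is even, then $I$ is proper and $\mu$ has exponent $2$, so the composite is trivial. If $n$ is odd and the type is (O), then $I$ is improper and the composite is again trivial. In both cases $g$ is good.

If $n$ is odd and the type is (U), then $\mu^I=\mu$ is cyclic of order $4$ over $K_s$, and $\N_{L/K}(S(g))=u_0^2=i(\lambda)$. The element $I\in A^I$ is skew, so $(A^I,\sigma)$ has discriminant $(-1)^n\Nrd(I)\equiv a_1$. The multiplier $\lambda$ of the proper similitude $g$ is therefore a norm from $K'$. By Lemma \ref{normal}, $\lambda\in\Sn(K)$, and $g$ is good. This proves Proposition \ref{quadratic}.\qed

\subsection{Proof of Theorem \ref{main}}
Conditions (1) and (2) survive extensions of odd degree. By Lemma \ref{odd}, we may assume that $L$ lies in a Galois extension of $K$ of $2$-power degree. Let $F_0$ be the maximal unramified subextension of $L/K$. It is a tower of unramified quadratic extensions, along which (1) and (2) persist. So Proposition \ref{quadratic} gives $\N_{F_0/K}(\cN(F_0))\subseteq\cN(K)$.

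The extension $L/F_0$ is a tower $F_0\subset F_1\subset\cdots\subset F_m=L$ of ramified quadratic extensions. The hypothesis on $A$ may be lost along this tower, but a weaker statement suffices. Set $\cN'(F_l)=\cN(F_l)\cdot i(\cO_{F_l}^*)$. We claim that
\[\N_{F_{l+1}/F_l}\big(\cN(F_{l+1})\big)\subseteq\cN'(F_l).\]
If all reduced norms of $A_{F_l}$ have value in $2\Gamma_{F_l}$, this follows from Proposition \ref{formula}. Otherwise $A_{F_l}$ satisfies (1) by Lemma \ref{algebras}(a), and Proposition \ref{quadratic} applies.

Norms of units in a ramified quadratic extension are squares, so $\cN'(F_{l+1})$ and $\cN(F_{l+1})$ have the same image under $\N_{F_{l+1}/F_l}$. By descending induction, $\N_{L/F_1}(\cN(L))\subseteq\cN'(F_1)$. Finally,
\[\N_{F_1/F_0}\big(\cN'(F_1)\big)=\N_{F_1/F_0}\big(\cN(F_1)\big)\subseteq\cN(F_0)\]
by Proposition \ref{quadratic} over $F_0$. This concludes the proof.\qed

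\section{Examples}

For suitable residue fields, the hypothesis on $A$ can be dropped.

\begin{theorem}\label{examples}
Let $K$ be a henselian valued field with residue field $k$, where $\charac k\neq2$. The norm principle holds for $\Omega(A,\sigma)$, for every central simple $K$-algebra of even degree with orthogonal involution, in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is a local field or a real closed field, or $\cd_2(k)\leq1$, and $\Gamma$ is arbitrary;
\item[(b)] $K$ is complete discretely valued, and $k$ is a number field or $\cd_2(k)\leq2$.
\end{enumerate}
\end{theorem}

Both hypotheses pass to finite extensions of $K$. By Lemma \ref{odd}, it is enough to treat a quadratic extension $L=K(\sqrt d)$.

\begin{proof}[Proof of \textup{(a)}]
The group ${}_2\Br(k)$ has order at most $2$, and is killed by every quadratic extension of $k$. By Theorem \ref{main}, we may assume that all $\epsilon_{lm}$ in \eqref{brauer} vanish. If some $a_l$ is not a square, then $\alpha_0=(a_l)(c)$ for a unit $c$, and replacing $t_l$ by $ct_l$ shows that $A$ satisfies (1). So we may assume $A=\M_n(Q)$, where $Q$ is the unramified quaternion division algebra. By Lemma \ref{aniso}, we may assume that $\sigma_L$ is anisotropic.

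The involution $\sigma$ is adjoint to a skew-hermitian form $\langle\tau_1\theta_1,\ldots,\tau_n\theta_n\rangle$, with $\tau_l\in K^*$ and the $\theta_l$ pure quaternions of value $0$. By (S1) and (S2), $\Sn(K)$ contains the norm group of each $K(\theta_l)$. Modulo squares, these are subgroups of index $2$ in $k^*/k^{*2}$, distinct for non-isomorphic fields, and all reduced norms are units. So if two of the fields are not isomorphic, every reduced norm is a spinor norm and we are done. Otherwise, after conjugating and changing the $\tau_l$, we may assume that all $\theta_l$ equal $\theta$.

For a unit $c\in K$, the algebra $(\theta^2,c)$ is split or isomorphic to $Q$, and in both cases $\langle c\theta\rangle\simeq\langle\theta\rangle$. As $\sigma_L$ is anisotropic, the $v(\tau_l)$ must therefore be distinct in $\Gamma/2\Gamma_L$. Grade $A_L$ by this group, giving the entry in position $(l,m)$ the degree $v(\tau_l/\tau_m)$. By Lemma \ref{homog}, it suffices to treat a homogeneous $g\in\GO^+(L)$, and such a $g$ is a monomial matrix.

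Each non-zero entry $g_l$ of $g$ is a similitude of $\langle\theta\rangle_L$. So it commutes with $\theta$ if it is proper, and anticommutes with $\theta$ if it is improper. Since $g$ is proper, the number of improper entries is even. Scale $g$ so that $b(g)$ is invertible. Each $b(g_l)$ commutes or anticommutes with $\theta$ in the same way as $g_l$. Hence $\Nrd b(g)=\prod\Nrd b(g_l)$ is a norm from $K(\theta)$, and $g$ is good.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For $n=2$ the result is part of (\cite{BM02}, Theorem 1.1), so let $n\geq3$. Let $a=\Nrd b(g)$ be the scalar of Proposition \ref{formula}. By Lemma \ref{algebras}(a) and Theorem \ref{main}, we may assume that $a$ is a unit, and we identify it with its residue modulo squares. Write $[A]=\alpha_0+(c)(t)$, and let $k'=k(\sqrt c)$. Since $(a)\cup[A]=0$, we have $a=\N_{k'/k}(z)$ for some $z\in k'^*$. For an algebraic extension $k_1/k$, let $K(k_1)$ be the corresponding unramified extension of $K$.

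\textit{Claim: if $k_1/k'$ is finite separable and $\cd_2(k_1)\leq2$, then every unit of $K(k_1)$ is a spinor norm.} By Merkurjev's theorem, $\alpha_0$ is a sum of classes of quaternion algebras. Over finite extensions of $k_1$, quaternion algebras have surjective reduced norm. Splitting them one at a time, we see that $k_1^*$ is generated by norms from finite separable extensions that split $\alpha_0$. By \eqref{kneb}, we may thus assume that $A$ is split over $K(k_1)$. The corresponding quadratic form has dimension at least $6$, so it contains a multiple of a unimodular ternary form. The spinor norms of the latter are the reduced norms of an unramified quaternion algebra, and these include all units. This proves the claim.

If $\cd_2(k)\leq2$, the claim for $k_1=k'$ and \eqref{kneb} give $a\in\Sn(K)$.

Now let $k$ be a number field. Suppose $a$ is negative at a real place $P$, and let $k_P$ be the real closure of $k$ at $P$. Then $(-1)\cup[A]=0$ over $K(k_P)$, so $A$ splits over this field. We claim that the corresponding quadratic form is isotropic. If not, both its residue forms are definite, and the form is definite over some real closure $R$ of $K(k_P)$. But the norm principle is clear for the algebra $L\otimes_KR$ over $R$. So $a\in\Sn(R)$ by Proposition \ref{formula} and \eqref{iSn}, and $a$ is positive, a contradiction.

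Thus $A$ is split and $\sigma$ is isotropic over $K(k_1)$ for some number field $k_1\subset k_P$, which necessarily contains $k'$. Choose an element of $k_1$ that is negative at the given real place and positive at all other real places. By (S3) and \eqref{kneb}, its norm to $k$ is a spinor norm. This norm is also a norm from $k'$, and it is negative at $P$ only.

Multiplying $a$ by such norms, we may assume that $a=\N_{k'/k}(z)$ is totally positive. If $k'\neq k$, then $z$ has the same sign at the two places above any real place of $k$ that splits in $k'$. After multiplying $z$ by an element of $k^*$, which changes $a$ by a square, we may therefore assume that $z$ is totally positive. Then $k_1=k'(\sqrt{-z})$ is totally imaginary, and $z$ is a norm from $k_1$. The claim and \eqref{kneb} give $a\in\Sn(K)$.
\end{proof}

By (\cite{BM02}, Theorem 1.1 and Proposition 5.2), the norm principle for a reductive group of classical type follows from the norm principle for the groups $\Omega(A,\sigma)$ attached to its components of type $D_n$. Here, as usual, classical type excludes triality. Hence we obtain the following.

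\begin{corollary}
The norm principle holds for every reductive group of classical type over any field $K$ as in Theorem \ref{examples}. This applies in particular to
\begin{enumerate}
\item[-] $k((t_1))\cdots((t_r))$, for any $r\geq1$ and any local or finite field $k$ of characteristic not $2$;
\item[-] the completion of the function field of a curve over a number field at any divisorial valuation of residue characteristic not $2$.
\end{enumerate}
\end{corollary}

\section{The case left open}\label{open}

Theorem \ref{main} omits exactly the algebras that are split by an unramified extension but by no totally ramified one. For these, Proposition \ref{formula} and Lemma \ref{algebras}(a) still show that the obstruction over a quadratic extension is represented by a unit. The omitted algebras include the non-split algebras over $k((t))$ that are defined over $k$. For them, the norm principle over $k((t))$ implies the norm principle over $k$ by specialization, so a result with no hypothesis on the residue field would have to settle the question over an arbitrary field. We do not prove such a result, even in index $2$, and we do not claim that one holds.

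\end{document}
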